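\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\avg}{avg}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\title{Two Random Bases of a Matroid Are\\ Three Eighths of the Diameter Apart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much of the diameter of a matroid's basis-exchange graph is captured by two independent uniformly random bases. Goswami, Livanos, Manurangsi, Merino, Park and Srinivasan recently proved that their expected distance is at least $1/16$ of the diameter, and gave matroids for which the ratio tends to $4/9$. We raise the guarantee to $3/8$ for every matroid. The proof runs swap rounding on a diametral pair of bases, lets the random basis steer the swaps, and finishes with a Hadamard-type inequality.

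We also show that $4/9$ is not the optimal constant: transversal matroids built from $4$-regular bipartite graphs of large girth have ratio at most $21/50+o(1)$. The optimal constant therefore lies between $0.375$ and $0.42$. As a consequence of the lower bound, $k$ random bases give a $(3/8-\eps)$-approximation for max--min diversity once the diameter exceeds a constant multiple of $\eps^{-2}\log k$.
\end{abstract}

\section{Introduction}

The bases of a matroid $M$ form a metric space under $d(A,B)=|A\setminus B|$, the distance in the basis-exchange graph. Let $\diam(M)$ be its diameter, and let $\avg(M)$ be the expected distance between two independent uniformly random bases. Nearly uniform bases can be generated in polynomial time~\cite{ALOV}, so the ratio of these quantities measures how well plain sampling finds two far-apart solutions of a matroid constraint.

Goswami, Livanos, Manurangsi, Merino, Park and Srinivasan~\cite{GLM} discovered that this ratio is bounded away from zero, and that edge expansion does not account for this. Their Theorems~1.1 and~1.2 say that
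\[
\frac1{16}\le c^*\le\frac49,\qquad\text{where}\quad c^*\coloneqq\inf_{M:\ \diam(M)>0}\frac{\avg(M)}{\diam(M)}.
\]
They remark that their argument can be tuned to give about $1/15.02$, and they leave closing the gap as an open problem. We know of no later improvement of either bound. This raises two questions.

\begin{question}\label{q:one}
What fraction of the diameter do two random bases always achieve?
\end{question}

\begin{question}\label{q:two}
Is the example of~\cite{GLM} the worst one, that is, does $c^*=4/9$?
\end{question}

\paragraph{Notation.} The ground set of $M$ is $E$, its set of bases is $\cB(M)$, and its dual is $M^*$. We write $p_e$ for the probability that a uniformly random basis contains $e$. For a vector $x$ and a set $J$, put $x^J=\prod_{e\in J}x_e$ and $x(J)=\sum_{e\in J}x_e$. Logarithms are natural.

\subsection{Our Contributions}

Table~\ref{tab:summary} compares our bounds with the earlier ones.

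\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lccl@{}}
\toprule
\textbf{Quantity} & \textbf{In \cite{GLM}} & \textbf{Here} & \textbf{Statement and proof}\\
\midrule
Lower bound on $c^*$ & $1/16$ & $3/8$ & Thm.~\ref{thm:lower}, Sec.~\ref{sec:lower}\\
Upper bound on $c^*$ & $4/9$ & $21/50$ & Thm.~\ref{thm:upper}, Sec.~\ref{sec:upper}\\
Guarantee for $k$ samples if $\diam(M)\ge768\log k$ & $1/128$ & $1/4$ & Cor.~\ref{cor:k}, Sec.~\ref{sec:diversity}\\
\bottomrule
\end{tabular}
\caption{Approximation factors for uniform sampling, in expectation.}
\label{tab:summary}
\end{table}

\paragraph{Two samples.} Our main theorem addresses Question~\ref{q:one}.

\begin{theorem}\label{thm:lower}
Every matroid $M$ satisfies $\avg(M)\ge\frac38\diam(M)$.
\end{theorem}

The answer to Question~\ref{q:two} is negative, already for transversal matroids.

\begin{theorem}\label{thm:upper}
For every $\eps>0$, some transversal matroid $M$ of positive diameter satisfies $\avg(M)\le\left(\frac{21}{50}+\eps\right)\diam(M)$.
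\end{theorem}

We do not determine $c^*$ exactly. The two theorems reduce the ratio between its upper and lower bounds from $64/9$ to $28/25$.

\paragraph{Diversity.} The max--min diversity problem asks for $k$ bases whose smallest pairwise distance is as large as possible. Its optimum is at most $\diam(M)$, so the next statement is an approximation guarantee for sampling.

\begin{corollary}\label{cor:k}
Let $B_1,\dots,B_k$ be independent uniformly random bases of $M$, where $k\ge2$, and let $D=\diam(M)$. For every $\eps\in(0,1)$,
\[
\PP\Big[\min_{i<j}d(B_i,B_j)<(1-\eps)\tfrac38D\Big]\le\binom k2\exp\Big(-\frac{3\eps^2D}{32}\Big).
\]
In particular, if $D\ge768\log k$, then $\EE\big[\min_{i<j}d(B_i,B_j)\big]\ge D/4$.
\end{corollary}

The last hypothesis is the one under which \cite[Section~4.1.3]{GLM} obtains the factor $1/128$. That paper samples without replacement, which can only increase the expectation.

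\subsection{Technical Overview}

As in~\cite{GLM}, we start from $\avg(M)=\sum_ep_e(1-p_e)$, and our only deep input is log-concavity of the basis generating polynomial. We use it in a different way.

Fix a basis $A$, and call $e$ \emph{wrong} for a random basis $B$ if $e\in A\triangle B$. Under the uniform distribution $A$ is as likely as any other basis, and this limits how often elements can be wrong. We express the limitation as a family of linear inequalities: for suitable \emph{prices} on the elements, the expected cost of $B$ is nonnegative (Lemma~\ref{lem:frame}). These inequalities also hold when each wrong element multiplies the probability of $B$ by a weight $\theta_e\le1$. Smaller weights make them stronger.

A diametral pair $A_1,A_2$ lets us create such weights. We merge the two bases by symmetric exchanges, as in the swap rounding of Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ}, but let $B$ choose the direction of each swap. If $B$ contains exactly one of the exchanged elements $e,f$, we keep that one. Otherwise we toss a coin. Given the outcome, a disagreement with $B$ has become less likely, by a factor of $1/2$ if the coin is fair. Splitting a measure into reweighted copies of itself in this manner is in the spirit of localization schemes~\cite{CE}.

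We pay for each swap with a concave potential proportional to $\sum_e\big(p_e(1-p_e)-\frac3{16}\big)$. By Jensen's inequality, the effect of a swap on all other elements is favorable, so no negative correlation is needed. What remains is an inequality about the joint law of two bits (Lemma~\ref{lem:pair}).

For Theorem~\ref{thm:upper}, we view the example of~\cite{GLM} as the case $G=K_{n,n}$ of a construction that works for any bipartite graph $G$. A random basis then corresponds to a random vertex set $U$ that has a perfect matching, weighted by $2^{-|U|}$. The denser $U$ is, the smaller the ratio. For $K_{n,n}$ its density tends to $1/3$. For $4$-regular graphs of large girth, we compare $U$ with the vertex set of a random matching and obtain density at least $2/5-o(1)$.

\subsection{Future Directions}

The value of $c^*$ remains open, and we have no evidence that either of our bounds is exact. The constant $3/8$ comes from pairs $e,f$ that behave like parallel elements with marginals $1/4$, where our estimate in Lemma~\ref{lem:pair} has no slack. A natural next step is to sharpen Lemma~\ref{lem:minor}. Its proof combines a Hadamard-type bound with an entropy bound, and the two appear to be tight on different matroids. It would also be interesting to find the optimal constant for spanning trees.

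\paragraph{Roadmap.} Section~\ref{sec:prelim} collects the known facts that we use. Theorems~\ref{thm:lower} and~\ref{thm:upper} are proved in Section~\ref{sec:diameter}, and Corollary~\ref{cor:k} in Section~\ref{sec:diversity}. Appendix~\ref{app} verifies two elementary inequalities.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Matroids.} We follow the terminology of~\cite{Oxley}. We use Brualdi's \emph{symmetric exchange property}~\cite{Brualdi}: if $A_1,A_2$ are bases and $e\in A_1\setminus A_2$, then some $f\in A_2\setminus A_1$ makes both $A_1-e+f$ and $A_2-f+e$ bases. Linearity of expectation gives, as in \cite[Lemma~3.1]{GLM},
\begin{equation}\label{eq:variance}
\avg(M)=\sum_{e\in E}p_e(1-p_e).
\end{equation}

\subsection{Log-Concavity}

\begin{theorem}[Anari, Oveis Gharan and Vinzant~\cite{AOV}; see also~\cite{BH}]\label{thm:lc}
For every matroid $N$, the polynomial $P_N(x)=\sum_{B\in\cB(N)}x^B$ is log-concave on the positive orthant.
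\end{theorem}

Suppose that the ground set of $N$ is $T\sqcup C$, where $T$ is a basis, and let $\theta\in[0,1]^C$. Define
\begin{equation}\label{eq:Z}
Z=\sum_{\substack{J\subseteq C\\ J\in\cB(N)}}\theta^J,\qquad\qquad
Z_e=\sum_{\substack{J\subseteq C\\ J+e\in\cB(N)}}\theta^J\quad(e\in T).
\end{equation}
We need a linearized form of the Hadamard-type inequality $\prod_{e\in T}Z_e\ge Z^{|T|-1}$. Bounds of this kind are known consequences of log-concavity; compare~\cite{AD}, and see~\cite{HMWX} for much more general inequalities for realizable matroids. We include the short proof.

\begin{lemma}\label{lem:hadamard}
If $Z>0$, then every positive vector $z$ indexed by $T$ satisfies
\[
\sum_{e\in T}\Big(z_e\frac{Z_e}{Z}-\log z_e-1\Big)\ge-\log Z.
\]
\end{lemma}
\begin{proof}
Let $j=|T|$. If $j=0$, then $Z=1$ and both sides vanish. Otherwise $P_N^{1/j}$ is superadditive. Indeed, if $x,y$ are positive, $P_N(x)=a^j$ and $P_N(y)=b^j$, then Theorem~\ref{thm:lc} gives $P_N\ge1$ at the convex combination $(x+y)/(a+b)$ of $x/a$ and $y/b$. Superadditivity extends to nonnegative vectors by continuity. Extending $\theta$ and $z$ by zeros, we get
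\[
\Big(Z+\eps\sum_{e\in T}z_eZ_e+O(\eps^2)\Big)^{1/j}=P_N(\theta+\eps z)^{1/j}\ge Z^{1/j}+\eps\,(z^T)^{1/j}.
\]
Comparing first-order terms yields $\sum_ez_eZ_e/Z\ge j\,(z^T/Z)^{1/j}\ge j+\log(z^T/Z)$.
\end{proof}

\section{Diameter in Matroids}\label{sec:diameter}

\subsection{A \texorpdfstring{$3/8$}{3/8}-Approximation from Two Samples}\label{sec:lower}

In this subsection we prove Theorem~\ref{thm:lower}. We first establish linear inequalities around a single basis, and then extend them to two bases by rounding. Set
\[
\gamma=1+\log2,\qquad \kappa=1+\log5,\qquad \Gamma(p)=4\gamma\Big(p(1-p)-\frac3{16}\Big).
\]
The function $\Gamma$ is concave, and $\Gamma(p)=\Gamma(1-p)$.

\begin{definition}[Prices]
Let $\theta\in[0,1]$. A \emph{row price} for $\theta$ is a pair $(v,u)$ of the form
\[
(0,0)\qquad\text{or}\qquad(\theta/r,\ \log r-1)\quad\text{with }r\ge1/5.
\]
A \emph{column price} for $\theta$ is a pair $(v,u)$ of the form
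\[
(0,\kappa)\qquad\text{or}\qquad\big(-\log(1-\theta y),\ -\log y\big)\quad\text{with }0<y\le1\text{ and }\theta y<1.
\]
A \emph{$\theta$-price} is the sum of a row price and a column price for $\theta$.
\end{definition}

In all cases $v\ge0$. Row prices have $u\ge-\kappa$, and column prices have $u\ge0$.

\begin{lemma}\label{lem:minor}
In the setting of~\eqref{eq:Z}, let $(z_e,u_e)$ be a row price for $1$ for each $e\in T$, and let $(v_f,u_f)$ be a column price for $\theta_f$ for each $f\in C$. Then
\[
\Phi(N,T)\coloneqq\sum_{e\in T}z_eZ_e+\sum_{\substack{J\subseteq C\\ J\in\cB(N)}}\theta^J\big(u(T)+u(J)+v(C\setminus J)\big)\ge0.
\]
\end{lemma}
\begin{proof}
We induct on $|C|$. If $Z=0$, the second sum vanishes and the claim is clear. Assume that $Z>0$, so that $C$ contains a basis.

Fix $f\in C$, if there is one, and expand each $Z_e$ as a sum over $J$. Since $v_f\ge0$, the terms of $\Phi(N,T)$ with $f\notin J$ add up to at least $\Phi(N\setminus f,T)$. If $f$ is a loop, there are no other terms. If $T-e+f$ is a basis and $u_e+u_f\ge0$, then the terms with $f\in J$ add up to at least $\theta_f\,\Phi(N/f\setminus e,\,T-e)$. Here we have discarded the nonnegative terms coming from $z_eZ_e$ and from $u_e+u_f$. In either situation induction finishes the proof.

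This disposes of two cases. If some $f\in C$ has price $(0,\kappa)$, then it is a loop or can be exchanged with some $e\in T$, and $u_e+\kappa\ge0$. If some $e\in T$ has price $(0,0)$, then it can be exchanged with an element $f$ of a basis inside $C$, and $u_f\ge0$.

In the remaining case, $u_e=-\log z_e-1$ for all $e\in T$, and each $f\in C$ has a price given by a parameter $y_f$. Lemma~\ref{lem:hadamard} shows that
\[
\sum_{e\in T}z_eZ_e+Z\,u(T)\ge-Z\log Z.
\]
Let $\pi$ be the law of the random subset of $C$ that contains each $f$ independently with probability $\theta_fy_f$. If $\theta^J>0$, then $u(J)+v(C\setminus J)=\log(\theta^J/\pi(J))$. Summing over the bases $J\subseteq C$ with $\theta^J>0$ and using Jensen's inequality,
\[
\sum_J\theta^J\log\frac{\theta^J}{\pi(J)}\ge Z\log\frac{Z}{\sum_J\pi(J)}\ge Z\log Z.
\]
Adding the last two displays proves the lemma.
\end{proof}

The next definition describes the distributions that arise during the rounding.

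\begin{definition}[Frames]
Let $A$ be a basis of $M$ and let $S\subseteq E$. A \emph{frame on $S$ around $A$} consists of
\begin{itemize}
\item a partition of $S$ into \emph{blocks}, each a singleton or a pair with exactly one element in $A$;
\item a weight $\theta_e\in[0,1]$ and a $\theta_e$-price $(v_e,u_e)$ for each $e\in S$.
\end{itemize}
Given a basis $B$, an element of $S$ is \emph{wrong} if it lies in $A\triangle B$, and a block is \emph{clean} if it has no wrong element. We call $B$ \emph{allowed} if no block has two wrong elements. Its weight and cost are
\[
w(B)=\begin{cases}\prod_{e\text{ wrong}}\theta_e&\text{if $B$ is allowed,}\\0&\text{otherwise,}\end{cases}
\qquad\quad
c(B)=\sum_{e\text{ wrong}}u_e+\sum_{e\text{ in a clean block}}v_e.
\]
\end{definition}

These notions depend on $A$ only through $A\cap S$, and $w(A)=1$.

\begin{lemma}\label{lem:frame}
Every frame on the whole ground set $E$ satisfies $\sum_{B\in\cB(M)}w(B)c(B)\ge0$.
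\end{lemma}
\begin{proof}
Write $c=c_1+c_2$, where $c_1$ uses the row parts of the prices on $A$ and the column parts on $E\setminus A$, and $c_2$ uses the other parts. Replacing $M,A,B$ by $M^*,E\setminus A,E\setminus B$ preserves the wrong elements and interchanges $c_1$ and $c_2$. It therefore suffices to treat $c_1$. From now on $(v_e,u_e)$ denotes the part used in $c_1$. For $e\in A$ we can write $v_e=\theta_ez_e$, where $(z_e,u_e)$ is a row price for $1$.

For $T\subseteq A$, let $C_T$ consist of the elements of $E\setminus A$ that are not paired with an element of $T$. Let $N_T$ be the restriction of $M/(A\setminus T)$ to $T\cup C_T$; it has $T$ as a basis. By Lemma~\ref{lem:minor}, it is enough to prove
\begin{equation}\label{eq:identity}
\sum_{B}w(B)c_1(B)=\sum_{T\subseteq A}\theta^T\,\Phi(N_T,T).
\end{equation}

The allowed bases $B$ with $A\setminus B=T$ are the sets $(A\setminus T)\cup J$, where $J\subseteq C_T$ is a basis of $N_T$. Such a basis has weight $\theta^T\theta^J$, its wrong elements form $T\cup J$, and the elements outside $A$ in clean blocks form $C_T\setminus J$. So the second sum in the definition of $\Phi$ accounts for everything on the left of~\eqref{eq:identity}, except the charges $v_e$ with $e\in A$.

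Now fix $e\in A$. The allowed bases in which the block of $e$ is clean are the sets $(A\setminus T)\cup(J+e)$, where $e\in T$, $J\subseteq C_T$ and $J+e\in\cB(N_T)$. Each arises once, and has weight $\theta^{T-e}\theta^J$. The charges $v_e$ thus contribute
\[
\theta_ez_e\sum_{T\ni e}\theta^{T-e}Z_e(N_T)=\sum_{T\ni e}\theta^Tz_eZ_e(N_T).
\]
Summed over $e\in A$, this is the contribution of the first sum in $\Phi$.
\end{proof}

The rounding needs two inequalities that do not involve matroids. Both are proved in Appendix~\ref{app}. The first prices a single element.

\begin{lemma}\label{lem:single}
For every $p\in[0,0.72]$, some $1$-price $(v,u)$ satisfies
\[
vp+u(1-p)\le\Gamma(p)+2(p-0.36).
\]
\end{lemma}

The second prices a swap. A \emph{split with bias $\alpha\in[0,1]$} is a triple
\[
\big(v,\ v',\ \alpha u_1+(1-\alpha)u_2\big),
\]
where $(v,u_1)$ is an $\alpha$-price and $(v',u_2)$ is a $(1-\alpha)$-price. We call these its first and second prices.

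\begin{lemma}\label{lem:pair}
Let $(m,m',g,h)$ be a probability vector with $m\le m'$, and put $a=m+h$ and $b=m+g$. At least one of the following holds.
\begin{enumerate}
\item[(i)] There are $1$-prices $(v,u)$ and $(\bar v,\bar u)$ with
\[
va+u(1-a)+\bar vb+\bar u(1-b)\le\Gamma(a)+\Gamma(b).
\]
\item[(ii)] There are splits $(v,v',u)$ and $(\bar v,\bar v',\bar u)$ with
\[
(v+\bar v)m+(v'+\bar v')m'+ug+\bar uh\le\Gamma(a)+\Gamma(b).
\]
\end{enumerate}
\end{lemma}

We can now pass from one basis to two.

\begin{lemma}\label{lem:round}
Let $A_1,A_2$ be bases and let $F=A_1\triangle A_2$. Take any frame on $E\setminus F$ around $A_1$ (equivalently, around $A_2$), and draw a basis $B$ with probability proportional to $w(B)$. Then
\[
\EE[c(B)]+\sum_{i\in F}\Gamma\big(\PP[i\in B]\big)\ge0.
\]
\end{lemma}
\begin{proof}
We induct on $|F|$. The case $F=\emptyset$ is Lemma~\ref{lem:frame}. Otherwise choose a symmetric exchange $e\in A_1\setminus A_2$, $f\in A_2\setminus A_1$. Both of the pairs of bases
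\[
\mathcal A_e=(A_1,\ A_2-f+e),\qquad \mathcal A_f=(A_1-e+f,\ A_2)
\]
have symmetric difference $F'=F\setminus\{e,f\}$. Let $m,m',g,h$ be the probabilities that $B\cap\{e,f\}$ equals $\{e\}$, $\{f\}$, $\emptyset$, $\{e,f\}$, respectively. Interchanging $(A_1,e)$ with $(A_2,f)$ if necessary, assume $m\le m'$. In the notation of Lemma~\ref{lem:pair}, $a=\PP[e\in B]$ and $b=\PP[f\notin B]$. Hence our goal is
\begin{equation}\label{eq:goal}
\EE[c(B)]+\Gamma(a)+\Gamma(b)+\sum_{i\in F'}\Gamma\big(\PP[i\in B]\big)\ge0.
\end{equation}

Suppose first that (i) holds. Pass to $\mathcal A_e$, and add $e$ and $f$ to the frame as singletons of weight $1$, with prices $(v,u)$ and $(\bar v,\bar u)$. The law of $B$ does not change, and the expected cost grows by the left side of (i). The induction hypothesis gives~\eqref{eq:goal}.

Suppose next that (ii) holds, with splits of biases $\alpha$ and $\bar\alpha$. We extend the frame by the block $\{e,f\}$ in two ways.
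\begin{itemize}
\item For $\mathcal A_e$, give $e$ weight $\alpha$ and the first price of $(v,v',u)$. Give $f$ weight $\bar\alpha$ and the first price of $(\bar v,\bar v',\bar u)$.
\item For $\mathcal A_f$, give $f$ weight $1-\alpha$ and the second price of $(v,v',u)$. Give $e$ weight $1-\bar\alpha$ and the second price of $(\bar v,\bar v',\bar u)$.
\end{itemize}
The new block multiplies $w(B)$ by the following factors.
\[
\begin{array}{c|cccc}
B\cap\{e,f\}&\{e\}&\{f\}&\emptyset&\{e,f\}\\\hline
\mathcal A_e&1&0&\alpha&\bar\alpha\\
\mathcal A_f&0&1&1-\alpha&1-\bar\alpha
\end{array}
\]
Each column sums to $1$. Given $B$, draw $\xi\in\{e,f\}$ with the probabilities in its column. Both values have positive probability, since $w(A_1)=w(A_2)=1$. Conditioned on $\xi$, the basis $B$ has exactly the law defined by the frame for $\mathcal A_\xi$. Writing $c_\xi$ for the cost in that frame, the induction hypothesis gives
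\[
\EE[c_\xi(B)\mid\xi]+\sum_{i\in F'}\Gamma\big(\PP[i\in B\mid\xi]\big)\ge0.
\]
Average this over $\xi$. The difference $\EE[c_\xi(B)]-\EE[c(B)]$ is the left side of (ii), and $\EE\,\Gamma(\PP[i\in B\mid\xi])\le\Gamma(\PP[i\in B])$ by concavity. This proves~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For every $p\in[0,1]$, some $1$-price satisfies
\begin{equation}\label{eq:outside}
vp+u(1-p)\le4\gamma\,p(1-p).
\end{equation}
For $p\le0.72$ this follows from Lemma~\ref{lem:single}, because $2(p-0.36)\le0.72<3\gamma/4$. For $p>0.72$ use $(0,\kappa)$, because $\kappa<4\gamma p$.

Take bases $A_1,A_2$ at distance $\diam(M)$, and let $F=A_1\triangle A_2$. Make every $e\in E\setminus F$ a singleton of weight $1$, so that the random basis $B$ of Lemma~\ref{lem:round} is uniform. Price $e$ by~\eqref{eq:outside}, where $p\in\{p_e,1-p_e\}$ is the probability that $e$ is not wrong. Lemma~\ref{lem:round} and~\eqref{eq:variance} give
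\[
0\le4\gamma\sum_{e\notin F}p_e(1-p_e)+\sum_{e\in F}\Gamma(p_e)=4\gamma\Big(\avg(M)-\frac3{16}|F|\Big).
\]
Since $|F|=2\diam(M)$, the theorem follows.
\end{proof}

\subsection{An Upper Bound from Graphs of Large Girth}\label{sec:upper}

We turn to Theorem~\ref{thm:upper}.

\begin{definition}[The transversal matroid $M_G$]
Let $G$ be a bipartite graph on $V=X\sqcup Y$, and let $n=|V|$. The ground set of $M_G$ consists of two copies $v',v''$ of each $v\in V$. A copy of $v\in X$ may be assigned only to $v$. A copy of $v\in Y$ may be assigned to $v$ or to any neighbor of $v$ in $G$. A set of copies is independent if its members can be assigned to distinct vertices.
\end{definition}

The sets $\{v':v\in V\}$ and $\{v'':v\in V\}$ are disjoint bases, so $\diam(M_G)=n$. Balanced complete bipartite graphs give the matroids of \cite[Section~3.2]{GLM}. Call $U\subseteq V$ \emph{matchable} if $G[U]$ has a perfect matching.

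\begin{lemma}\label{lem:density}
Draw a matchable set $U$ with probability proportional to $2^{-|U|}$. Then
\[
\frac{\avg(M_G)}{\diam(M_G)}\le\frac12\bigg(1-\Big(\frac{\EE|U|}{n}\Big)^2\bigg).
\]
\end{lemma}
\begin{proof}
A basis has at most one copy of each $v\in X$. It has at least one copy of each $v\in Y$, since nothing else can be assigned to $v$. For a set $B$ with these two properties, let $U(B)$ be the set of vertices that do not have exactly one copy in $B$. After the forced assignments, one spare copy of each vertex of $U(B)\cap Y$ remains, and these must be assigned onto $U(B)\cap X$. Thus $B$ is a basis exactly when $U(B)$ is matchable.

Each matchable $U$ comes from $2^{n-|U|}$ bases, so $U(B)$ has the stated law when $B$ is uniform. Let $q_v=\PP[v\in U]$. By symmetry, each copy of $v$ has marginal $(1-q_v)/2$ if $v\in X$, and $(1+q_v)/2$ if $v\in Y$. Hence $\avg(M_G)=\frac12\sum_v(1-q_v^2)$ by~\eqref{eq:variance}, and the Cauchy--Schwarz inequality finishes the proof.
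\end{proof}

There are $4$-regular graphs of arbitrarily large girth~\cite{ES}, and passing to bipartite double covers makes them bipartite. For the rest of the subsection, $G$ runs through $4$-regular bipartite graphs with girth tending to infinity. For $x>0$ and a graph $H$, put
\[
W(x)=\sum_{U\subseteq V\text{ matchable}}x^{|U|/2},\qquad\qquad \Xi_H(x)=\sum_{K\text{ a matching of }H}x^{|K|}.
\]
The law in Lemma~\ref{lem:density} corresponds to $W(1/4)$. The polynomial $\Xi_H$ is the partition function of the monomer--dimer model~\cite{HL}, whose behavior on graphs of large girth is well understood~\cite{BN,ACFK}. We rederive the little that we need.

For $0<x\le1/4$, let $\rho=\rho(x)$ be the positive solution of $\rho=1/(1+3x\rho)$. It is continuous and strictly decreasing in $x$, with $\rho(1/4)=2/3$. The ratio $Q(H,v)=\Xi_{H-v}(x)/\Xi_H(x)$ lies in $(0,1]$ and satisfies
\begin{equation}\label{eq:rec}
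Q(H,v)=\frac1{1+x\sum_{w\sim v}Q(H-v,w)}.
\end{equation}
If the ball of radius $\ell$ about $v$ in $H$ is the complete ternary tree of depth $\ell$ rooted at $v$, then induction on $\ell$ gives
\begin{equation}\label{eq:decay}
|Q(H,v)-\rho|\le(3x)^\ell.
\end{equation}
Draw a matching $K$ of $G$ with probability proportional to $x^{|K|}$. It misses $v$ with probability $Q(G,v)$. By~\eqref{eq:rec} and~\eqref{eq:decay}, this tends to $1/(1+4x\rho)$ uniformly in $v$. Therefore
\begin{equation}\label{eq:dimer}
\frac{d\log\Xi_G}{d\log x}=\EE|K|=\frac n2\big(q(x)+o(1)\big),\qquad q(x)\coloneqq\frac{4x\rho}{1+4x\rho}.
\end{equation}
Note that $q(1/4)=2/5$. The key point is that for $x<1/4$ the matching $K$ is nearly determined by its vertex set.

\begin{lemma}\label{lem:compare}
For each fixed $x\in(0,1/4)$, we have $\log W(x)=\log\Xi_G(x)-o(n)$.
\end{lemma}
\begin{proof}
Fix $j\ge1$ and a path $v_1\dots v_{2j}$ in $G$, and let $H_i=G-\{v_1,\dots,v_{i-1}\}$. For $2\le i\le2j$, the bound~\eqref{eq:decay} applies to $(H_i,v_i)$ with $\ell\to\infty$, uniformly over paths. So $K$ contains all of $v_1v_2,v_3v_4,\dots,v_{2j-1}v_{2j}$ with probability
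\[
x^j\prod_{i=1}^{2j}Q(H_i,v_i)\le x^j\rho^{2j-1}+o(1).
\]
Once the girth exceeds $2j$, every vertex on a $K$-alternating cycle starts a path of this kind. There are at most $4\cdot3^{2j-2}$ paths with $2j$ vertices and a given start. Hence a given vertex lies on a $K$-alternating cycle with probability at most
\[
\frac4{9\rho}\,(9x\rho^2)^j+o(1).
\]
Since $x<1/4$, we have $9x\rho^2=3(1-\rho)<1$. As $j$ was arbitrary, the number $\nu(K)$ of vertices on $K$-alternating cycles has expectation $o(n)$.

Let $\mathrm{pm}(K)$ count the matchings with the same vertex set as $K$. Any such matching differs from $K$ only along $K$-alternating cycles, so $\mathrm{pm}(K)\le4^{\nu(K)}$. By Jensen's inequality,
\[
1\ge\frac{W(x)}{\Xi_G(x)}=\EE\Big[\frac1{\mathrm{pm}(K)}\Big]\ge4^{-\EE\nu(K)}=e^{-o(n)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Both $\log W$ and $\log\Xi_G$ are convex functions of $\log x$. Fix $0<x_1<x_2<1/4$. For the set $U$ of Lemma~\ref{lem:density}, Lemma~\ref{lem:compare} and~\eqref{eq:dimer} give
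\begin{align*}
\frac{\EE|U|}2=\frac{d\log W}{d\log x}\Big|_{x=1/4}
&\ge\frac{\log W(x_2)-\log W(x_1)}{\log x_2-\log x_1}\\
&=\frac{\log\Xi_G(x_2)-\log\Xi_G(x_1)}{\log x_2-\log x_1}-o(n)\ \ge\ \frac n2\,q(x_1)-o(n).
\end{align*}
Letting $x_1\to1/4$ shows that $\liminf\EE|U|/n\ge2/5$. By Lemma~\ref{lem:density},
\[
\limsup\frac{\avg(M_G)}{\diam(M_G)}\le\frac12\Big(1-\frac4{25}\Big)=\frac{21}{50}.\qedhere
\]
\end{proof}

\section{Diversity}\label{sec:diversity}

As in \cite[Section~4.1]{GLM}, we combine a lower-tail estimate with a union bound. Averaging over both bases of a pair, rather than fixing one of them, preserves the constant of Theorem~\ref{thm:lower}.

\begin{lemma}\label{lem:tail}
Let $B,B'$ be independent uniformly random bases, and let $\mu=\avg(M)$. For $\eps\in(0,1)$,
\[
\PP\big[d(B,B')\le(1-\eps)\mu\big]\le e^{-\eps^2\mu/4}.
\]
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:lc}, $\log P_M$ and $\log P_{M^*}$ lie below their tangent planes at the all-ones vector. For positive $z$ this reads
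\[
\EE\big[z^B\big]\le\exp\Big(\sum_ep_e(z_e-1)\Big),\qquad
\EE\big[z^{E\setminus B'}\big]\le\exp\Big(\sum_e(1-p_e)(z_e-1)\Big).
\]
Let $\lambda>0$ and $\tau=1-e^{-\lambda}$. Applying the second bound with $B$ fixed, then the first, and then convexity of the exponential, we obtain
\[
\EE\, e^{-\lambda|B\setminus B'|}\le\EE\exp\Big(-\tau\sum_{i\in B}(1-p_i)\Big)\le\exp\Big(\sum_ip_i\big(e^{-\tau(1-p_i)}-1\big)\Big)\le e^{-\mu(1-e^{-\tau})}.
\]
Since $1-e^{-\tau}\ge\tau-\tau^2/2\ge\lambda-\lambda^2$, Markov's inequality bounds the probability in question by $e^{-\mu(\eps\lambda-\lambda^2)}$. Take $\lambda=\eps/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:k}]
The first claim follows from Lemma~\ref{lem:tail}, the bound $\mu\ge3D/8$, and a union bound over pairs. If $D\ge768\log k$ and $\eps=1/4$, the failure probability is at most $\frac12k^{-5/2}<0.09$. The expected minimum distance is then at least $0.91\cdot\frac9{32}D>D/4$.
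\end{proof}

\appendix
\section{Deferred Proofs}\label{app}

We have $\gamma=1.69314\ldots$ and $\kappa=2.60943\ldots$. Three kinds of prices are used below: the $\theta$-price $(0,\kappa)$, the $1$-price $(\log2,\log2)$, and the $\theta$-price
\begin{equation}\label{eq:price}
\Big(\frac\theta r-\log(1-\theta y),\ \ \log r-1-\log y\Big),\qquad r\ge\tfrac15,\quad 0<y\le1,\quad\theta y<1.
\end{equation}
We repeatedly use that an affine function lies below a concave one on an interval or rectangle if it does so at the endpoints or corners.

\begin{proof}[Proof of Lemma~\ref{lem:single}]
Let $L(p)=\Gamma(p)+2(p-0.36)$, a concave function. For $1/2\le p\le0.72$ use $(\log2,\log2)$. This works because $L(1/2)>0.70$ and $L(0.72)>0.81$.

For $1/6\le p\le1/2$, use~\eqref{eq:price} with $\theta=1$, $r=p/(1-p)$ and $y=1-p$. Then
\[
vp+u(1-p)-L(p)=\psi(p)\coloneqq(1-2p)\log p-2(1-p)\log(1-p)-L(p).
\]
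The second derivative $\psi''(p)=8\gamma-\frac2{p(1-p)}-\frac1{p^2}$ increases on $(0,1/2]$ and is negative at $0.36$. So for some $p_0\in[0.36,1/2]$, the function $\psi$ is concave on $(0,p_0]$ and convex on $[p_0,1/2]$. Direct evaluation gives
\[
\psi(0.36)<-0.005,\qquad0<\psi'(0.36)<0.033,\qquad\psi(1/2)<-0.01.
\]
On $(0,p_0]$, the tangent at $0.36$ shows that $\psi<-0.005+0.033\cdot0.14<0$. On $[p_0,1/2]$, the function is convex and negative at both ends.

For $p<1/6$, keep the price chosen for $p=1/6$. At $p=0$ its value is $-\kappa+\log\frac65<-2.4$, whereas $L(0)>-2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
The statement is symmetric in $g$ and $h$, so assume $g\ge h$. Put $s=g-h\ge0$ and $t=m'-m\ge0$. Then $a=(1-s-t)/2$ and $b=(1+s-t)/2$, and so
\[
\Gamma(a)+\Gamma(b)=\beta(s,t)\coloneqq2\gamma\big(\tfrac14-s^2-t^2\big).
\]
If $t\ge0.28$, then $a+b\le0.72$, and applying Lemma~\ref{lem:single} to $a$ and to $b$ gives (i). From now on $t\le0.28$, and we prove (ii).

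Call a split $(v,v',u)$ \emph{good} if $v+v'-u\ge\kappa$. If we use a good split together with $(\bar v,\bar v',\bar u)=(0,0,\kappa)$, then the left side of (ii) is at most $v(m+h)+v'(m'+h)+u(g-h)$. This equals
\begin{equation}\label{eq:Lambda}
\Lambda\coloneqq v\,\frac{1-s-t}2+v'\,\frac{1-s+t}2+us.
\end{equation}
It is thus sufficient to find a good split with $\Lambda\le\beta(s,t)$. We do so everywhere except in Case~3(a), where we check (ii) directly.

\medskip\noindent\textbf{Case 1: $s\ge1/2$.}
Let $\eta=3t\le0.84$ and $\alpha=(1+\eta)/2$. Take both prices from~\eqref{eq:price}, with $y=1$ and $r=\max\{\frac15,\frac{1-s}{2s}\}\le\frac12$. Then
\[
v=\frac\alpha r-\log(1-\alpha),\qquad v'=\frac{1-\alpha}r-\log\alpha,\qquad u=\log r-1.
\]
The split is good, since $v+v'-u\ge1/r+1\ge3$. We have $\Lambda=\Lambda_1+\Lambda_2$, where
\begin{align*}
\Lambda_1&=(1-s)\Big(\frac1{2r}+\log2\Big)+s(\log r-1),\\
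\Lambda_2&=-\frac{1-s}2\log(1-\eta^2)-\frac{t\eta}{2r}-\frac t2\log\frac{1+\eta}{1-\eta}.
\end{align*}

We claim that $\Lambda_1\le2\gamma(\frac14-s^2)$. For $s\le5/7$ we have $\Lambda_1=(1-2s)\log2+s\log\frac{1-s}s$. Both sides of the claim vanish at $s=1/2$ and have derivative $-2\gamma$ there, while $\Lambda_1''=-1/(s(1-s)^2)\le-8<-4\gamma$. For $s\ge5/7$ the function $\Lambda_1$ is affine, and at $s=1$ it equals $-\kappa<-3\gamma/2$.

For $\Lambda_2$, use $1-s\le1/2$ and $r\le1/2$, and expand in powers of $\eta$:
\[
\Lambda_2\le-\frac14\log(1-\eta^2)-\frac{\eta^2}3-\frac\eta6\log\frac{1+\eta}{1-\eta}
=-\frac5{12}\eta^2+\sum_{j\ge2}\frac{2j-3}{12j(2j-1)}\,\eta^{2j}.
\]
Each coefficient in the sum is at most $1/60$, because $(2j-5)(j-3)\ge0$ for integers $j$. Also $\eta^2/(1-\eta^2)<2.4$. Hence $\Lambda_2\le(-\frac5{12}+\frac{2.4}{60})\eta^2=-3.39\,t^2\le-2\gamma t^2$, and $\Lambda\le\beta(s,t)$.

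\medskip\noindent\textbf{Case 2: $0.35\le s\le1/2$.}
Let $\sigma=s+t$ and $\sigma'=s-t$, both in $(0,0.78]$. Let $\alpha=\sigma/(2s)$, so that $1-\alpha=\sigma'/(2s)$. Take both prices from~\eqref{eq:price} with $y=2s$, using $r=(1-\sigma)/(2s)$ for the first and $r=(1-\sigma')/(2s)$ for the second. Both values of $r$ are at least $0.22$. With $\omega(x)=\frac x{1-x}-\log(1-x)$, the split is
\[
v=\omega(\sigma),\qquad v'=\omega(\sigma'),\qquad u=\alpha\log(1-\sigma)+(1-\alpha)\log(1-\sigma')-1-2\log(2s).
\]
The function $\omega$ is convex, the logarithm is concave, and $\alpha\sigma+(1-\alpha)\sigma'\ge s$. Therefore
\[
v+v'-u\ge\frac{2s}{1-s}-3\log(1-s)+1+2\log(2s).
\]
The right side increases with $s$ and exceeds $2.65$ at $s=0.35$, so the split is good.

Substituting into~\eqref{eq:Lambda} gives
\[
\Lambda=\varphi(s+t)+\varphi(s-t)-2s\log(2s),\qquad\varphi(x)\coloneqq\big(x-\tfrac12\big)\log(1-x).
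\]
Since $\varphi''(x)=-\frac1{1-x}-\frac1{2(1-x)^2}$, all derivatives of $\varphi$ of order at least two are negative on $[0,1)$. At $x=0.35$ we have $\varphi''<-2.72$, $\varphi'''<-6$ and $\varphi''''<-24$. Put $\tau=\frac12-s$. Taylor's theorem and the concavity of $\varphi''$ give
\[
\varphi(s+t)+\varphi(s-t)\le2\varphi(s)+\varphi''(s)t^2-2t^4,\qquad\quad\varphi''(s)+2\gamma\le6\tau-0.23.
\]
Next let $\Delta(s)=2\gamma(\frac14-s^2)-2\varphi(s)+2s\log(2s)$. Then $\Delta(\frac12)=\Delta'(\frac12)=0$. Using $\frac1{1-s}\ge\frac32$ and the Cauchy--Schwarz inequality,
\[
\Delta''(s)=\frac2{1-s}+\frac1{(1-s)^2}+\frac2s-4\gamma\ge\frac{7/2}{1-s}+\frac2s-4\gamma\ge\frac{11}2+2\sqrt7-4\gamma>4.
\]
So $\Delta(s)\ge2\tau^2$. Altogether,
\[
\Lambda-\beta(s,t)\le-2\tau^2+(6\tau-0.23)t^2-2t^4=-2\big(\tau-\tfrac32t^2\big)^2+t^2\big(\tfrac52t^2-0.23\big)\le0,
\]
because $\frac52t^2\le0.196$.

\medskip\noindent\textbf{Case 3: $s\le0.35$.}
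We cover the remaining region by three rectangles. On each we bound the left side of (ii) by an affine function of $(s,t)$.
\begin{enumerate}
\item[(a)] On $[0,0.15]\times[0,0.28]$, let both splits be $(\log2,0,\log2)$, with bias $1$. The left side of (ii) equals $(2m+g+h)\log2=(1-t)\log2$.
\item[(b)] On $[0.15,0.35]\times[0,0.1]$, use the good split that Case~2 assigns to the point $(0.35,0)$. It has $v=v'<0.970$ and $u<-0.717$, so $\Lambda\le0.970-1.687s$.
\item[(c)] On $[0.15,0.35]\times[0.1,0.28]$, use bias $1$, first price~\eqref{eq:price} with $r=4/5$ and $y=5/9$, and second price $(0,\kappa)$. Then $v=\frac54+\log\frac94=2.0609\ldots$, $v'=0$ and $u=\log\frac{36}{25}-1=-0.6353\ldots$. The split is good, and $\Lambda\le2.061\,(1-s-t)/2-0.635s$.
\end{enumerate}
Since $\beta$ is concave, it remains to compare values at the corners of each rectangle $[s_0,s_1]\times[t_0,t_1]$. In each entry below, the affine bound is rounded up on the left and $\beta$ is rounded down on the right.
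\[
\begin{array}{c|cccc}
&(s_0,t_0)&(s_1,t_0)&(s_0,t_1)&(s_1,t_1)\\\hline
\text{(a)}&0.694<0.846&0.694<0.770&0.500<0.581&0.500<0.504\\
\text{(b)}&0.717<0.770&0.380<0.431&0.717<0.736&0.380<0.397\\
\text{(c)}&0.678<0.736&0.345<0.397&0.493<0.504&0.160<0.166
\end{array}
\]
This proves (ii) in the last case.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ACFK} M.~Ab\'ert, P.~Csikv\'ari, P.~Frenkel and G.~Kun. Matchings in Benjamini--Schramm convergent graph sequences. arXiv:1405.3271, 2014.
\bibitem{AD} N.~Anari and M.~Derezi\'nski. Isotropy and log-concave polynomials: accelerated sampling and high-precision counting of matroid bases. In \emph{FOCS}, 2020. arXiv:2004.09079.
\bibitem{ALOV} N.~Anari, K.~Liu, S.~Oveis Gharan and C.~Vinzant. Log-concave polynomials II: high-dimensional walks and an FPRAS for counting bases of a matroid. In \emph{STOC}, 2019. arXiv:1811.01816.
\bibitem{AOV} N.~Anari, S.~Oveis Gharan and C.~Vinzant. Log-concave polynomials I: entropy and a deterministic approximation algorithm for counting bases of matroids. \emph{Duke Math.\ J.} 170, 2021.
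\bibitem{BN} M.~Bayati and C.~Nair. A rigorous proof of the cavity method for counting matchings. arXiv:cond-mat/0607290, 2006.
\bibitem{BH} P.~Br\"and\'en and J.~Huh. Lorentzian polynomials. \emph{Ann.\ of Math.} 192, 2020.
\bibitem{Brualdi} R.~A.~Brualdi. Comments on bases in dependence structures. \emph{Bull.\ Austral.\ Math.\ Soc.} 1, 1969.
\bibitem{CVZ} C.~Chekuri, J.~Vondr\'ak and R.~Zenklusen. Dependent randomized rounding via exchange properties of combinatorial structures. In \emph{FOCS}, 2010.
\bibitem{CE} Y.~Chen and R.~Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. In \emph{FOCS}, 2022.
\bibitem{ES} P.~Erd\H{o}s and H.~Sachs. Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl. \emph{Wiss.\ Z.\ Martin-Luther-Univ.\ Halle-Wittenberg Math.-Natur.\ Reihe} 12, 1963.
\bibitem{GLM} M.~Goswami, V.~Livanos, P.~Manurangsi, A.~Merino, G.~Park and A.~Srinivasan. The power of sampling for finding far-apart bases in matroids. arXiv:2611.27934, 2026.
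\bibitem{HL} O.~J.~Heilmann and E.~H.~Lieb. Theory of monomer-dimer systems. \emph{Comm.\ Math.\ Phys.} 25, 1972.
\bibitem{HMWX} J.~Huh, M.~Micha{\l}ek, B.~Wang and J.~Xiao. Correlation inequalities for volume polynomials. arXiv:2610.34562, 2026.
\bibitem{Oxley} J.~Oxley. \emph{Matroid Theory}, second edition. Oxford University Press, 2011.
\end{thebibliography}

\end{document}
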